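\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fall}[2]{#1^{\underline{#2}}}

\begin{document}
\title{Representations supported by the orbit closure of the determinant,\\ without the Latin square conjecture}
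\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E$ be the space of complex $m\times m$ matrices and let $\D\in Q:=S^m(E)^*$ be the determinant. The group $G=\GL(E)$ acts on $Q$, and we write $\X$ for the closure of the orbit of $\D$. For $n<m$, let $\mathcal Y\subset Q$ be the orbit closure of the padded permanent $x_{1,1}^{m-n}\,\mathrm{Perm}_n$. Denote by $V_E(\lambda)$ the irreducible $G$-module attached to a partition $\lambda$, and by $\delta_i$ the partition $(1^i)$. Mulmuley and Sohoni \cite{MS} proposed to show $\mathcal Y\not\subset\X$ by comparing the modules in $\C[\X]$ and $\C[\mathcal Y]$. This raises the question of which $V_E(\lambda)$ occur in $\C[\X]$.

Let $m$ be even. Kumar \cite[Theorem 6.1 and Corollary 6.2]{K} proved that $V_E(m\lambda)$ occurs in $\C[\X]$ for every $\lambda$ with at most $m$ parts, provided the Alon--Tarsi conjecture \cite{AT} holds for Latin squares of order $m$. That conjecture is known for $m=p\pm1$ with $p$ an odd prime \cite{D,G} and in some further orders (see \cite{Er}), but it is open in general. Kumar's proof evaluates highest weight vectors on products of $m$ linear forms. On such products, occurrence of $V_E(m\delta_m)$ is equivalent to the conjecture, and no partition with more than $m$ parts occurs.

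B\"urgisser, H\"uttenhain and Ikenmeyer \cite{BHI} later removed the hypothesis, still for at most $m$ parts, by replacing the stretching factor $m$ with one that they bound by $2m^{m^2-2m}$. B\"urgisser, Ikenmeyer and Panova \cite{BIP} showed that for $m\ge n^{25}$ every module in $\C[\mathcal Y]$ occurs in $\C[\X]$. The partitions in their theorem have a very long first row. At the other extreme, B\"urgisser and Ikenmeyer \cite{BI} asked whether $V_E(m\delta_{m^2})$ occurs in $\C[\X]$, and checked this for $m=2,4$.

Our principal result (Theorem \ref{main} and Corollary \ref{cor1}) needs no hypothesis and goes beyond $m$ parts:
\begin{quote}
\emph{There is an absolute constant $c>0$ such that, for every even $m$ and every partition $\lambda$ with at most $c\,m^{7/5}$ parts, $V_E(m\lambda)$ occurs in $\C[\X]$.}
\end{quote}
In particular, Kumar's conclusion holds unconditionally for all large even $m$. The stretching factor $m$ cannot be lowered, since no $V_E(d\delta_i)$ with $0<d<m$ occurs \cite[Corollary 2.4]{K}. We do not compute $c$, so we obtain nothing new for small $m$. Nor do we reach the full range of $m^2$ parts (cf.\ Remark \ref{last}).

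The sections are as follows.

Section 2 reduces the problem to the nonvanishing of powers of the \emph{Cayley form} $\omega\in\Lambda^m(\C^m\otimes\C^m\otimes\C^m)$. This form was introduced by Amanov and Yeliussizov \cite{AY1,AY2}, who expanded its powers as signed counts of partial Latin cubes. We show that $\omega^p\neq0$ implies $\omega^{p+1}\ne0$ whenever a certain operator $W=\sum_l(-1)^lM_l$ is positive definite.

Section 3 gives rough bounds for the terms $M_l$.

Section 4 treats the terms with small $l$. They are large, but they cancel down to about $e^{-p/m}$.

Section 5 bounds the other terms on that same scale, by induction on $p$, and concludes that $W$ is positive definite (Theorem \ref{pos}). Section 6 deduces the main theorem.

Some general ideas are borrowed. Norms of powers of an even element of an exterior algebra are studied in the theory of composite bosons, mainly for $2$-forms \cite{COW}. Bounding fermionic operators through anticommutators is standard (see \cite{Ch}). Section 4 is a linked cluster expansion, obtained by Gaussian integration by parts. A commutative relative of its centering at the mean density is the count of transversals in \cite{EMM}.

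\emph{Throughout, $[m]=\{1,\dots,m\}$ and $\fall nl=n(n-1)\cdots(n-l+1)$. Tensor products of exterior algebras are graded, so creation and annihilation operators of different factors anticommute.}

\section{Powers of the Cayley form}

Write $E^*=A\otimes B$ with $A=B=\C^m$, and use the standard bases and Hermitian forms. Let
\[
\V_k:=\Lambda^kA\otimes\Lambda^kB\subset (E^*)^{\otimes k}
\]
be the span of the $k\times k$ minors, viewed as symmetric tensors, and let $\Pi_k$ be the orthogonal projection onto it. Thus $\dim\V_k=\binom mk^2$ and $\V_m=\C\D$.

For $R\subset[m]$ put $\F_R:=\Lambda(E^*\otimes\C^R)$, and put $\F:=\F_{[m]}$. Let $\psi^*_{abc}=\psi^*_{ec}$, where $e=(a,b)$, be exterior multiplication by a basis vector, and let $\psi_{abc}$ be its adjoint. We call the degree the \emph{number of particles}. The basis vectors with last index $c$ form the \emph{layer} $c$. For $R=\{c_1<\dots<c_r\}$ and $u\in(E^*)^{\otimes r}$, set
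\[
\psi_R^*(u):=\sum u_{e_1\dots e_r}\,\psi^*_{e_1c_1}\cdots\psi^*_{e_rc_r},
\]
with adjoint $\psi_R(u)$. The Cayley form is $\omega:=\psi^*_{[m]}(\D)\,1\in\F$. It transforms by the determinant under each of $\GL(A)$, $\GL(B)$ and $\GL(\C^m)$.

\begin{proposition}\label{red}
Let $m$ be even and $1\le i\le m^2$. Then $V_E(m\delta_i)$ occurs in $\C[\X]$ if and only if $\omega^i\ne0$, and in that case it has multiplicity one.
\end{proposition}

\begin{proof}
The map $f\mapsto\psi^*_{[m]}(f)^i\,1$ on $Q$ is induced by a $G$-linear map $(S^mE^*)^{\otimes i}\to(\Lambda^iE^*)^{\otimes m}$. By Pieri's rule, the constituents of the source have at most $i$ rows and those of the target have at most $m$ columns. All of them have $mi$ boxes. So the coordinates of the map span a submodule of $\C[Q]$ that is isotypic of type $V_E(m\delta_i)$.

This submodule is nonzero, as one sees by evaluating at a sum of $m$-th powers of $i$ independent linear forms. By Howe's theorem \cite[Proposition 4.3]{H}, in the form \cite[Corollary 2.4]{K}, $V_E(m\delta_i)$ has multiplicity one in $\C[Q]$. Finally, the map vanishes on $\X$ if and only if it vanishes at $\D$.
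\end{proof}

\begin{definition}
For $|R|=r\le k\le m$ define
\[
J_R:(E^*)^{\otimes k}\otimes\F\to(E^*)^{\otimes(k-r)}\otimes\F,\qquad u'\otimes u''\otimes\xi\mapsto u''\otimes\psi_R^*(u')\xi .
\]
Let $W_{k,R}:=\Pi_kJ_R^*J_R\Pi_k\ge0$, an operator on $\V_k\otimes\F$. For $|S|=k$ let $\N_S:=J_S\Pi_kJ_S^*\ge 0$, an operator on $\F$.

Let $E_{e'e}$ denote the matrix units, and put $T_c:=\sum_{e,e'}E_{e'e}\otimes\psi^*_{ec}\psi_{e'c}$, where $E_{e'e}$ acts on the tensor factor used by the layer $c$. The $T_c$ commute, and $J_R^*J_R=\prod_{c\in R}(1-T_c)$. With $T_S:=\prod_{c\in S}T_c$, we get
\begin{equation}\label{WM}
W_{k,R}=\sum_{l=0}^r(-1)^lM_l,\qquad M_l:=\sum_{S\subset R,\ |S|=l}\Pi_kT_S\Pi_k .
\end{equation}
Since $\V_k$ consists of symmetric tensors, it does not matter which factor is assigned to which layer.
\end{definition}

\begin{lemma}\label{step}
If $m$ is even and $\omega^{p+1}=0$, then $W_{m,[m-1]}(\D\otimes\omega^p)=0$.
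\end{lemma}

\begin{proof}
The components of $J_{[m-1]}(\D\otimes\omega^p)$ are $\pm(\psi_{em}\omega)\wedge\omega^p$. Since $\psi_{em}$ is an antiderivation and $\omega$ has even degree, these equal $\pm\frac1{p+1}\psi_{em}(\omega^{p+1})$.
\end{proof}

We use the following standard consequence of the formula for the Casimir operator. Let $\rho$ be the irreducible polynomial representation of $\mathfrak{gl}_h$ with partition $\lambda$. Then
\begin{equation}\label{cas}
\begin{aligned}
&\textstyle\sum E_{e'e}\otimes\rho(E_{ee'})&&\text{has its eigenvalues among the }\lambda_t-t+1,\\
&\textstyle\sum E_{ee'}\otimes\rho(E_{ee'})&&\text{has its eigenvalues among the }\lambda_t-t+h,
\end{aligned}
\qquad 1\le t\le h .
\end{equation}

\begin{definition}
Fix an integer $N\ge m$. A vector of $\F_R$ is \emph{$N$-bounded} if, for each of $\GL(A)$, $\GL(B)$ and $\GL(\C^R)$, it lies in the sum of the isotypic components with $\lambda_1\le N$. Let $\F_R(p)$ be the space of $N$-bounded vectors with exactly $p$ particles in each layer of $R$. For an operator $O$ on $\F_R$ or on $\V_k\otimes\F_R$, let $\|O\|_p$ be the norm of its compression to $\F_R(p)$ or to $\V_k\otimes\F_R(p)$.
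\end{definition}

By Pieri's rule, annihilation operators preserve $N$-boundedness, and a creation operator raises the bound by at most one. By the Littlewood--Richardson and branching rules, a vector stays $N$-bounded if the groups act on one tensor factor only. In particular, $\F_R(p)\subset\F_S(p)\otimes\F_{R\setminus S}$ for $S\subset R$. Note that $\omega^p\in\F_{[m]}(p)$ for $p\le N$.

\begin{lemma}\label{trace}
For $|S|=l\le k$ and $y\in\V_k\otimes\F$,
\[
|\langle y,T_Sy\rangle|\le\binom mk^2\binom ml^{-2}\langle y,(1\otimes\N_S)y\rangle .
\]
\end{lemma}

\begin{proof}
Write $y=\sum u\otimes y_u$, where $u$ runs over a real orthonormal basis of $\V_k$. Write $u=\sum_vu_v\otimes v$, where $v$ runs over the standard basis of $(E^*)^{\otimes(k-l)}$ and $u_v\in\V_l$. Then
\[
|\langle y,T_Sy\rangle|=\Big|\sum_{u,u',v}\langle\psi_S(u_v)y_{u'},\psi_S(u'_v)y_u\rangle\Big|\le\sum_{u,u',v}\|\psi_S(u_v)y_{u'}\|^2 .
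\]
The operator $\sum_{u,v}u_vu_v^*$ is a partial trace of $\Pi_k$. By Schur's lemma it equals $(\dim\V_k/\dim\V_l)\,\Pi_l$.
\end{proof}

\begin{lemma}\label{mark}
Let $S=R\sqcup R'$, $|S|=k$, $p\ge1$ and $\xi\in\F_S(p)$. Then
\[
\langle\xi,\N_S\xi\rangle\le\|W_{k,R}\|_{p-1}\,\langle\xi,\N_{R'}\xi\rangle .
\]
\end{lemma}

\begin{proof}
Put $y:=\Pi_kJ_S^*\xi\in\V_k\otimes\F_S(p-1)$ and $i:=|R'|$. We have $J_Sy=\pm J_{R'}J_Ry$ and $J_Ry\in\V_i\otimes\F$. Hence
\[
\|y\|^2=\langle\xi,J_Sy\rangle\le\|\Pi_iJ_{R'}^*\xi\|\,\|J_Ry\|\le\langle\xi,\N_{R'}\xi\rangle^{1/2}\,\|W_{k,R}\|_{p-1}^{1/2}\,\|y\| .
\]
Since $\|y\|^2=\langle\xi,\N_S\xi\rangle$, the lemma follows.
\end{proof}

\section{A priori estimates}

Fix $R$ with $|R|=r$. Let $\alpha_a,\beta_b,\gamma_c$ be the annihilation operators of $\mathcal L:=\Lambda A\otimes\Lambda B\otimes\Lambda\C^R$. On $\mathcal L\otimes\F_R$ define
\[
X:=\sum_{a,b,c}\alpha_a^*\beta_b^*\gamma_c^*\psi_{abc}.
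\]

\begin{lemma}\label{crude}
Consider the subspace with degrees $s_1,s_2,s_3\ge1$ in the three factors of $\mathcal L$ and with $n$ particles in $\F_R$. If $s\ge\max(s_1,s_2,s_3)$ and $n+s_3\le rN$, then on this subspace
\[
XX^*\le s^3\,(r+1-s_3)\,(1+10N/s^2).
\]
\end{lemma}

\begin{proof}
View the $n$-particle space inside $(A\otimes B\otimes\C^R)^{\otimes n}$. Put $G_{1,t}:=\sum_{a,a'}\alpha_a\alpha^*_{a'}\otimes E^{(t)}_{aa'}$, where $E^{(t)}_{aa'}$ acts on the $t$-th copy of $A$. Define $G_{2,t}$ and $G_{3,t}$ in the same way from $\beta$ and $\gamma$. For fixed $t$ these three operators commute, and $G_{\kappa,t}$ is $s_\kappa+1$ times an orthogonal projection. The anticommutation relations give
\[
X^*X=\sum_tG_{1,t}G_{2,t}G_{3,t},\qquad XX^*=s_1s_2s_3-\sum_t(1-G_{1,t})(1-G_{2,t})(1-G_{3,t}).
\]
Each product of two of the three operators is at least $\frac1{s+1}G_{1,t}G_{2,t}G_{3,t}$. Also, $\sum_t(1-G_{\kappa,t})$ is a sum of $s_\kappa$ operators of the first kind in \eqref{cas}, so it is at least $-sm$. Therefore
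\[
XX^*\le s^3+2n+3sm+\frac{s-2}{s+1}X^*X\le s^3+2rN+3sm+\frac{s^3}{(s+1)^3}X^*X .
\]
Here $X^*X$ has the same norm as $XX^*$ on the subspace with parameters $s_\kappa+1$ and $n-1$. It vanishes if $s_3=r$. Iterating, with $s':=s+r-s_3\ge\max(r,s)$, we get
\[
XX^*\le s^3\sum_{t=s}^{s'}\Big(1+\frac{2rN}{t^3}+\frac{3m}{t^2}\Big).
\]
Now use $\sum_{t=s}^{s'}t^{-2}\le\frac{2(s'+1-s)}{s(s'+1)}$ and $m\le N$.
\end{proof}

Put $q_l:=\prod_{s=1}^l(1+10N/s^2)$. From the product formula for $\sinh$, and from $l!\ge(l/e)^l$,
\begin{equation}\label{q}
q_l\le e^{10\sqrt N},\qquad q_l\le\big(e^2(1+10N/l^2)\big)^l .
\end{equation}

\begin{corollary}\label{apriori}
Let $|R|=r\le k\le m$ and $l\le r$.
\begin{itemize}
\item[\rm(a)] For $p\le N$, we have $\big\|\sum_{S\subset R,\,|S|=l}\N_S\big\|_p\le\binom rl q_l$.
\item[\rm(b)] For $p<N$, we have $\big\|\sum_{S\subset R,\,|S|=l}W_{k,S}\big\|_p\le\binom kl\prod_{s=k-l+1}^k(1+10N/s^2)$.
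\end{itemize}
\end{corollary}

\begin{proof}
For $\xi\in\F_R$, expanding $X^l$ gives
\[
\|X^l(1\otimes\xi)\|^2=l!^4\sum_{|S|=l}\langle\xi,\N_S\xi\rangle .
\]
Lemma \ref{crude} with $s=s_3=1,\dots,l$ gives (a).

For $y\in\V_k\otimes\F_R$, let $\tilde y\in\mathcal L\otimes\F_R$ be the product of $y$ with a unit vector of $\Lambda^r\C^R$. Then
\[
\|X^{*l}\tilde y\|^2=(l!\,\fall kl)^2\sum_{|S|=l}\langle y,W_{k,S}\,y\rangle .
\]
Lemma \ref{crude} with $(s,s_3)=(k-t,r-t)$ for $0\le t<l$ gives (b).
\end{proof}

\section{The terms of low order}

From now on $\eps>0$ is a sufficiently small absolute constant, $m$ is sufficiently large in terms of $\eps$, and
\[
N:=\lfloor\eps^2m^{7/5}\rfloor,\quad L:=\lfloor\eps m^{2/5}\rfloor,\quad x:=N/m^2,\quad\mu:=N/m,\quad D_p:=e^{-p/m}.
\]
The letter $C$ denotes absolute constants, independent of $\eps$, whose value may change from line to line. The notation $o(1)$ refers to $m\to\infty$. We have
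\begin{equation}\label{par}
\mu\le2\eps L,\qquad xL^{3/2}\le\eps,\qquad L^2=o(m),\qquad D_p\ge e^{-\mu}\ \text{ for }p\le N .
\end{equation}

\begin{proposition}\label{low}
Let $k=m-j$ with $0\le j\le L$, let $m-3L\le|R|\le k$, and let $0\le p<N$. Then
\[
\Big\|\sum_{l\le L}(-1)^lM_l\Big\|_p\le C\,m^{0.54j}D_p .
\]
If $j=0$, the compression of this sum to $\V_m\otimes\F_R(p)$ is at least $D_p/2$.
\end{proposition}

The proof occupies the rest of this section. Put $r:=|R|$. We enlarge $\V_k\otimes\F_R$ in three ways.
\begin{itemize}
\item Regard $\V_k$ as a subspace of $\Lambda A\otimes\Lambda B$, and let $\eta_a,\zeta_b$ be the operators of exterior multiplication there. We say that they remove \emph{holes} and that $\eta_a^*,\zeta_b^*$ create holes. A vector of $\V_k$ has $j$ holes of each of the two kinds.
\item Adjoin a separate factor $\mathcal L$, with the operators $\alpha,\beta,\gamma$ of Section 3. Its particles are called \emph{legs}. Let $\nn$ be the total number of legs and $\Omega$ the projection onto $\nn=0$.
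\item Adjoin a second copy of $\F_R$, with annihilation operators $\psi'_{abc}$. Put $\theta:=\psi-\psi'$ and $\bar\theta:=\psi^*+\psi'^*$.
\end{itemize}
All the $\theta_{abc}$ and $\bar\theta_{abc}$ anticommute with one another. Let $\langle O\rangle$ denote the compression of $O$ to the subspace with no legs and no $\psi'$-particles. For a polynomial in $\theta$ and $\bar\theta$, this moves all $\bar\theta$ to the left and then replaces $\bar\theta,\theta$ by $\psi^*,\psi$. Define
\[
Y:=\sum(\alpha_a^*+\eta_a)(\beta_b^*+\zeta_b)\gamma_c^*\,\theta_{abc},\qquad
\bar Y:=\sum\bar\theta_{abc}\,\gamma_c(\beta_b-\zeta_b^*)(\alpha_a-\eta_a^*),
\]
and $\Phi(z):=\Omega e^{z\bar Y}e^Y\Omega$.

\begin{lemma}\label{gen}
On $\V_k\otimes\F_R$, the coefficient of $z^l$ in $\langle\Phi(z)\rangle$ is $(\fall kl)^2M_l$.
\end{lemma}

\begin{proof}
Counting $\gamma$-legs shows that the coefficient is $\langle\bar Y^lY^l\rangle/l!^2$. The operators $u_a:=\alpha_a-\eta_a^*$ and $v_a:=\alpha_a^*+\eta_a$ all anticommute. Moving the $v$ to the left gives
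\[
\Omega\,u_{a_1}\cdots u_{a_l}v_{a'_l}\cdots v_{a'_1}\Omega=\eta_{a'_1}\cdots\eta_{a'_l}\eta^*_{a_l}\cdots\eta^*_{a_1}\Omega .
\]
On $\Lambda^kA$ the right side is $\fall kl$ times the compression of $E_{a'_1a_1}\otimes\dots\otimes E_{a'_la_l}$. The same holds for $B$.

The $\gamma$'s match the layers of the $\bar\theta$'s with those of the $\theta$'s in $l!$ ways, all of which contribute equally. Terms with a repeated layer vanish, because the factor acting on $\V_k$ is symmetric in $e_1,\dots,e_l$. Each set $S$ of $l$ layers occurs in $l!$ orders, and each order contributes $(\fall kl)^2\Pi_kT_S\Pi_k$.
\end{proof}

Write $Y=Y_0+Y_1$, where $Y_0:=\sum\alpha_a^*\beta_b^*\gamma_c^*\theta_{abc}$. The operators $Y_0$ and $Y_1$ commute, and every term of $Y_1$ removes one or two holes. Let $\ell$ run over all the $\alpha_a,\beta_b,\gamma_c$, let $\nn^{-1}$ be zero where $\nn=0$, and put
\begin{gather*}
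\K:=\sum_\ell e^{-Y_0}[\bar Y,\ell^*]\,e^{Y_0}\,\ell,\qquad \nu:=\sum\bar\theta_{abc}\theta_{abc},\\
\Gamma_d:=\Omega(\K\nn^{-1})^dY_0\,\Omega,\qquad\Xi_d:=\Omega(\K\nn^{-1})^de^{Y_1}\Omega .
\end{gather*}

\begin{lemma}\label{link}
As formal power series in $z$,
\[
\Phi(z)=e^{z\nu}\sum_{d\ge0}z^dZ_d,\qquad\text{where}\quad\sum_dz^dZ_d:=\exp\Big(\sum_{d\ge2}z^d\,\Gamma_d/d\Big)\sum_dz^d\,\Xi_d .
\]
\end{lemma}

\begin{proof}
Put $F:=\Omega e^{z\bar Y}e^{Y_0}$. The operator $\ell^*$ commutes with $Y_0$, the commutator $[\bar Y,\ell^*]$ commutes with $\bar Y$, and $\Omega\ell^*=0$. Hence $F\ell^*=zFe^{-Y_0}[\bar Y,\ell^*]e^{Y_0}$, and so $F\nn=zF\K$. Thus $F=F\Omega+zF\K\nn^{-1}$, that is,
\begin{equation}\label{KS}
F=\Phi_0\sum_dz^d\,\Omega(\K\nn^{-1})^d,\qquad\Phi_0:=F\Omega .
\end{equation}
Since $Y_0$ creates equally many legs of the three kinds, the terms of $\bar Y$ containing $\eta^*$ or $\zeta^*$ do not contribute to $\Phi_0$. So the coefficients of $\Phi_0$ are even polynomials in $\theta$ and $\bar\theta$, and they commute. The coefficient of $z$ is $\nu$.

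Comparing coefficients gives $z\Phi_0'=FY_0\Omega$. By \eqref{KS} this equals $\Phi_0\sum z^d\Gamma_d$. Hence $\Gamma_1=\nu$ and $\Phi_0=\exp(\sum_{d\ge1}z^d\Gamma_d/d)$. Finally, apply \eqref{KS} to $\Phi=Fe^{Y_1}\Omega$.
\end{proof}

\begin{lemma}\label{Zd}
For $d\le L$ we have $\|\langle Z_d\rangle\|_p\le(C\sqrt\eps\,m^2)^d\,m^{0.54j}$. If $j=0$, then $\langle Z_0\rangle=1$.
\end{lemma}

\begin{proof}
Counting legs shows that only terms with $d$ factors $\theta$ and $d$ factors $\bar\theta$ contribute to $\Gamma_d$, $\Xi_d$ and $Z_d$. It also shows that as many holes of each kind are created as are removed. In $\Xi_d$ all the removals come first, and $\Gamma_d$ involves no holes.

So every vector met in applying $Z_d$ to $\V_k\otimes\F_R(p)$ has at most $3L$ legs, at most $j$ holes of each kind, and at most $2rN$ particles. It is also $2N$-bounded for the diagonal action on the two copies of $\F_R$. All norms below are taken on such vectors. \emph{We divide every $\theta$ and $\bar\theta$ by $m$}, and restore the factor $m^{2d}$ at the end.

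\smallskip
\emph{Step 1: elementary maps.}

(a) On vectors with $s$ legs, the maps $y\mapsto(\alpha_ay)_a$ and $(y_a)\mapsto\sum\alpha_a^*y_a$ have norm at most $\sqrt{s+1}$. The same holds for $\beta$ and $\gamma$. The corresponding maps for holes have norm at most $\sqrt j$.

(b) Declare $h$ of the three indices of $\theta_{abc}$ to be inputs and the rest outputs. Consider the map $(y_{\rm in})\mapsto(\sum_{\rm in}\theta_{abc}\,y_{\rm in})_{\rm out}$. Its norm is at most
\[
C\sqrt\mu\quad(h=0),\qquad C\sqrt x\quad(h=1),\qquad C\quad(h=2).
\]
Indeed, the operators $\chi_\pm:=(\psi\pm\psi')/\sqrt2$ split the doubled space into two new copies of $\F_R$, and $\theta,\bar\theta$ are multiples of $\chi_-,\chi_+^*$. For the map built from $\chi_-$, the adjoint times the map is the number of $\chi_-$-particles if $h=0$. Otherwise it is an operator of the second kind in \eqref{cas}, for the general linear group of the input space. For $h=1$ we have $\lambda_1\le2N$, and the dimension is at most $m$. For $h=2$ we have $\lambda_1\le m$, and the dimension is at most $m^2$. Taking adjoints, the same bounds hold for $\bar\theta$, with $h$ the number of outputs.

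(c) The map $(y_c)\mapsto(\sum_{a,b,c}\bar\theta_{abc}\theta_{abc'}\,y_c)_{c'}$ and its analogues for $A$ and $B$ have norm at most $Cx$. Indeed, by polarization $\chi_+^*\chi_-$ is a combination of the four expressions $\chi^*\chi$ with $\chi=(\chi_++\kappa\chi_-)/\sqrt2$ and $\kappa^4=1$. Each of these gives an operator of the first kind in \eqref{cas}, with eigenvalues in $[-m,2N]$.

\smallskip
\emph{Step 2: the terms of $\K$.} We have $e^{-Y_0}\alpha_ae^{Y_0}=\alpha_a+\tilde\alpha_a$ with $\tilde\alpha_a=\sum_{b,c}\beta_b^*\gamma_c^*\theta_{abc}$, and similarly for $\beta$ and $\gamma$. So the part of $\K$ with $\ell=\gamma_c$ is
\[
\pm\sum\bar\theta_{abc}\,(\beta_b+\tilde\beta_b-\zeta_b^*)(\alpha_a+\tilde\alpha_a-\eta_a^*)\,\gamma_c .
\]
The other two parts are similar. From each bracket we choose an old leg (o), a new factor $\theta$ (n), or a hole (h). Moving the annihilation operators of legs to the right produces one further type (d), for example $\sum\bar\theta_{abc}\theta_{abc'}\gamma^*_{c'}\gamma_c$. Thus $\K$ is a sum of a bounded number of terms of seven types.

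Up to sign, a term of type other than (d) is the following composition: remove the old legs, apply $\bar\theta$, apply each $\theta$ with one input, and create the new legs and holes. We bound it by (a) and (b), and we bound type (d) by (a) and (c). For type (oo) we use Lemma \ref{crude} instead, for $\chi_+$ and with $3N$ in place of $N$. As $s^2\le N$, it gives the bound $C\sqrt{\mu s}$.

The second column below bounds each term, composed with $\nn^{-1}$, on vectors with $s\ge1$ legs. Put $w(s):=\prod_{t=1}^s(L/t)^{1/6}$. If a term changes $s$ by $\Delta$, its \emph{cost} is its norm times $w(s+\Delta)/w(s)$. This ratio is at most $C(L/s)^{\Delta/6}$. The last column uses \eqref{par}, $j\le L$ and $s\le 3L$.
\[
\begin{array}{c|c|c|l}
\text{type}&\text{norm}\le C\times{}&\Delta&\text{cost}\le C\times{}\\\hline
\text{oo}&\sqrt{\mu/s}&-3&\sqrt{\mu/L}\le C\sqrt\eps\\
\text{on}&xs&0&xs\le C\eps\\
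\text{nn}&xs^{3/2}&3&xs\sqrt L\le C\eps\\
\text{d}&x&0&x\le\eps\\
\text{oh}&\sqrt{xj}&-2&1\\
\text{nh}&\sqrt{xjs}&1&L^{1/4}\\
\text{hh}&j/\sqrt s&-1&L^{5/6}
\end{array}
\]
So a step without holes costs at most $C\sqrt\eps$, and any other step costs at most $CL^{5/12}$ per hole created. Along a sequence of steps that starts and ends at $s=0$, the weights cancel. The norm of such a sequence is therefore at most the product of its costs.

\smallskip
\emph{Step 3: $\Gamma_d$ for $d\ge2$.} The factor $Y_0\Omega$ costs at most $C\sqrt{\mu L}$. The next step starts at $s=3$. It is not of type (oo), since the following $\nn^{-1}$ would then give zero. So it costs at most $Cx\sqrt L$. These two costs multiply to $C\sqrt\mu\,xL\le C\sqrt\eps$. There are at most $C^d$ sequences of terms, so $\|\Gamma_d\|\le(C\sqrt\eps)^d$.

\smallskip
\emph{Step 4: $\Xi_d$.} In $e^{Y_1}=\sum Y_1^h/h!$ only $h\le2j$ contributes. The $t$-th factor $Y_1$ acts on vectors with between $t-1$ and $2(t-1)$ legs. Assign to it the factor $1/t$ from $1/h!$. By (a) and (b), a term removing one hole then costs at most
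\[
C\sqrt{xj}\,(L/t)^{1/3}\le CL^{1/4},
\]
and a term removing two holes costs at most
\[
Cj\,L^{1/6}t^{-2/3}\le C(2j/t)L^{1/2}.
\]
The product of the numbers $2j/t\ge1$ over $t\le h$ is at most $e^{2j}$. At most $2j$ holes are removed and at most $2j$ are created. Hence
\[
\|\Xi_d\|\le(C\sqrt\eps)^d\big(C\eps^{-1}L^{1/2+5/6}\big)^j\le(C\sqrt\eps)^d\,m^{0.54j},
\]
because $L^{4/3}\le m^{8/15}$. If $j=0$, then $e^{Y_1}$ acts as the identity and $\Xi_0=1$.

The definition of $Z_d$ now gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Vectors of $\F_R(p)$ have $n=rp$ particles. Since $Z_d$ has degree $d$ in $\theta$ and in $\bar\theta$, on these vectors we have $\langle\nu^aZ_d\rangle=\fall{(n-d)}a\langle Z_d\rangle$, and $\langle Z_d\rangle=0$ for $d>n$. By Lemmas \ref{gen} and \ref{link},
\begin{equation}\label{resum}
\sum_{l\le L}(-1)^lM_l=\sum_{d\le\min(L,n)}\frac{(-1)^d\kappa_d}{(\fall kd)^2}\,\langle Z_d\rangle,\qquad
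\kappa_d:=\sum_{a=0}^{L-d}\frac{(-1)^a}{a!}\,\frac{\fall{(n-d)}a}{(\fall{(k-d)}a)^2}.
\end{equation}
Clearly $|\kappa_d|\le e^{2\mu}$, and $\fall kd=(1+o(1))m^d$. We claim that $\kappa_d=(1+o(1))D_p$ for $d\le L/2$. This is trivial for $p=0$.

For $p\ge1$ put $n':=n-d$, $k':=k-d$ and $\mu':=n'/k'^2$. Then $n',k'\ge m/2$ and $\mu'=p/m+o(1)$. The $a$-th term of $\kappa_d$ is $(-\mu')^a\tau(a)/a!$, where
\[
\tau(a):=\frac{\fall{n'}a}{n'^a}\Big(\frac{k'^a}{\fall{k'}a}\Big)^2 .
\]
For complex $a$ with $|a|\le y/2$ we have $\log\frac{\Gamma(y+1)}{\Gamma(y+1-a)y^a}=O\big((|a|^2+|a|)/y\big)$. So $\tau$ extends holomorphically to $|a|\le\sqrt m$, with $|\tau|\le C$. By Cauchy's formula, its $h$-th forward difference $\tau_h$ at $0$ satisfies $|\tau_h|\le C\,h!\,(2/\sqrt m)^h$ for $h\le L$. Also $\tau_0=1$. Newton's formula $\tau(a)=\sum_h\binom ah\tau_h$ gives
\[
\kappa_d=\sum_{h\le L-d}\frac{(-\mu')^h\tau_h}{h!}\sum_{b\le L-d-h}\frac{(-\mu')^b}{b!}.
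\]
The outer coefficient is at most $C(2\mu'/\sqrt m)^h$ in absolute value, and $\mu'/\sqrt m=o(1)$. For $h\le L/4$ the inner sum differs from $e^{-\mu'}$ by at most $(C\eps)^{L/4}$, which is $o(e^{-\mu})$ by \eqref{par}. The terms with $h>L/4$ also contribute $o(e^{-\mu})$. This proves the claim.

Now insert Lemma \ref{Zd} in \eqref{resum}. The terms with $d>L/2$ have total norm at most $e^{2\mu}(C\sqrt\eps)^{L/2}m^{0.54j}=o(D_p)\,m^{0.54j}$. Those with $1\le d\le L/2$ have total norm at most $C\sqrt\eps\,m^{0.54j}D_p$. The term $d=0$ is $(1+o(1))D_p\langle Z_0\rangle$. Both assertions follow.
\end{proof}

\section{The remaining terms, and positivity}

Split the sum \eqref{WM} as $W_{k,R}=W^\flat+W^\sharp$, where $W^\flat$ collects the terms with $l<2m/3$.

\begin{proposition}\label{flat}
Let $k=m-j$ with $0\le j\le\sqrt N$. Let $|R|=k-i$ with $1\le i\le\max(1,j)$, and let $0\le p<N$. Then
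\[
\|W^\flat\|_p\le
\begin{cases}
C\,m^{0.54j}D_p&\text{if }j\le L/\log m,\\
m^{0.2j}D_p&\text{if }j>L/\log m.
\end{cases}
\]
If $j=0$, the compression of $W^\flat$ to $\V_m\otimes\F_R(p)$ is at least $D_p/3$.
\end{proposition}

\begin{proof}
By Lemma \ref{trace} and Corollary \ref{apriori}(a),
\begin{equation}\label{Ml}
\|M_l\|_p\le m^{2j}\binom ml^{-1}q_l .
\end{equation}
For $L/10\le l\le\eps m$, \eqref{q} gives $\binom ml^{-1}q_l\le\big(e^2(l/m+10\mu/l)\big)^l\le(C\eps)^l$. For $\eps m<l<2m/3$ we have $\binom ml\ge2^{\eps m}$, while $m^{2j}q_l=e^{o(m)}$. So for every $L'\ge L/10$,
\begin{equation}\label{tail}
\sum_{L'<l<2m/3}\|M_l\|_p\le m^{2j}(C\eps)^{L'}+2^{-\eps m/2}.
\end{equation}

If $j\le L/\log m$, take $L'=L$. The right side of \eqref{tail} is then $o(D_p)$, and Proposition \ref{low} gives both assertions in this case.

If $j>L/\log m$, take $L'=\lceil(j\log m)/10\rceil$. The right side of \eqref{tail} is then at most $1$. Consider
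\[
W(z):=\sum_l(-z)^lM_l=\sum_{S\subset R}z^{|S|}(1-z)^{|R|-|S|}\,W_{k,S}.
\]
For $0\le z\le1/2$, Corollary \ref{apriori}(b) gives
\[
\|W(z)\|_p\le2^i\sum_t\binom ktz^t(1-z)^{k-t}\prod_{s=k-t+1}^k(1+10N/s^2)\le2^ie^{C\mu}.
\]
Indeed, the product is at most $e^{C\mu}$ for $t\le3k/4$. The other values of $t$ have binomial probability at most $e^{-k/8}$, and for them the product is at most $e^{10\sqrt N}$.

By \eqref{Ml}, the terms of $W(z)$ with $l\ge2m/3$ have total norm at most $1$ on $[0,1/2]$. So the polynomial $\sum_{l\le L'}(-z)^lM_l$ is also bounded by $2^ie^{C\mu}$ there. By Chebyshev's inequality, a real polynomial of degree at most $L'$ that is bounded by $1$ on $[0,1/2]$ is bounded by $6^{L'}$ at $z=1$. Applying this to each diagonal matrix coefficient, we get
\[
\|W^\flat\|_p\le6^{L'}2^je^{C\mu}D_p .
\]
Finally, $6^{L'}\le6m^{0.18j}$, and $e^{C\mu}\le m^{2C\eps j}$ by \eqref{par}.
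\end{proof}

It remains to bound $W^\sharp$. By Lemma \ref{trace}, this means bounding $\N_S$ for large $S$. Corollary \ref{apriori} gives only $e^{10\sqrt N}$, whereas we need a bound on the scale of $D_p$. Put $K:=m^{0.56}$, so that $xK\le m^{-0.04}$, and define
\[
b_j:=\prod_{d=1}^j\min\Big(K,\frac{m-d+1}{2d}\Big)\qquad(0\le j\le m/3).
\]
This sequence is nondecreasing. We have $b_j=K^j$ for $j\le L$, and $b_j\ge(m^{0.3}/3)^j$ for $j\le\sqrt N$.

\begin{lemma}\label{sharp}
Fix $p$ and $H>0$. Suppose that $\|\N_S\|_p\le Hb_d$ whenever $|S|=m-d$ with $1\le d\le m/3$. Let $k=m-j$ and $|R|=m-d_0$, where $j<d_0\le m/3$. Then
\[
\|W^\sharp\|_p\le2^{d_0+1}\binom mj^2\binom m{d_0}^{-2}Hb_{d_0}.
\]
\end{lemma}

\begin{proof}
The set $R$ has $\binom md\binom d{d_0}\big/\binom m{d_0}$ subsets of size $m-d$. By Lemma \ref{trace},
\[
\|W^\sharp\|_p\le H\binom mj^2\binom m{d_0}^{-1}\sum_{d_0\le d\le m/3}\binom d{d_0}\,b_d\binom md^{-1}.
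\]
Each term of the sequence $b_d\binom md^{-1}$ is at most half the preceding one, and $\sum_{t\ge0}\binom{d_0+t}t2^{-t}=2^{d_0+1}$.
\end{proof}

\begin{proposition}\label{count}
There is an absolute constant $C_1$ such that
\[
\|\N_S\|_p\le C_1N\,b_j\,D_p
\]
whenever $0\le p\le N$ and $|S|=m-j$ with $1\le j\le m/3$.
\end{proposition}

\begin{proof}
We use induction on $p$, for all $S$ at once. For $p=0$ the left side is zero. If $j>\sqrt N$, then $b_j\ge e^{10\sqrt N+\mu}$, and Corollary \ref{apriori}(a) with $R=S$ suffices.

So let $p\ge1$ and $j\le\sqrt N$. Put $k:=m-j$, $i:=\lceil j/100\rceil$ and $d_0:=j+i\le101i$. Average Lemma \ref{mark} over the subsets $R'\subset S$ of size $i$, and apply Corollary \ref{apriori}(a). This gives
\[
\|\N_S\|_p\le q_i\max_{R\subset S,\ |R|=k-i}\big(\|W^\flat\|_{p-1}+\|W^\sharp\|_{p-1}\big).
\]

We have $q_i\le(11N)^i\le11N\,m^{0.015j}$ and $D_{p-1}\le2D_p$. In both cases of Proposition \ref{flat}, it follows that
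\[
q_i\|W^\flat\|_{p-1}\le CNb_jD_p .
\]
Choose $C_1$ to be twice this constant $C$.

For the second term use Lemma \ref{sharp} with $H=C_1ND_{p-1}$, together with the inequalities
\[
q_i\le(CN/i^2)^i,\qquad\binom mj\Big/\binom m{d_0}\le(2d_0/m)^i,\qquad b_{d_0}\le K^ib_j .
\]
Since $d_0\le101i$, the powers of $i$ cancel, and
\[
q_i\|W^\sharp\|_{p-1}\le(CxK)^i\,C_1Nb_jD_p\le\tfrac12C_1Nb_jD_p .
\]
This completes the induction.
\end{proof}

\begin{theorem}\label{pos}
For $0\le p<N$, the compression of $W_{m,[m-1]}$ to $\V_m\otimes\F_{[m-1]}(p)$ is at least $\frac14e^{-p/m}$.
\end{theorem}

\begin{proof}
By Proposition \ref{flat} with $j=0$, the compression of $W^\flat$ is at least $D_p/3$. By Proposition \ref{count} and Lemma \ref{sharp} with $j=0$ and $d_0=1$, we have $\|W^\sharp\|_p\le4C_1xK\,D_p=o(D_p)$.
\end{proof}

\section{The main theorem and its consequences}

\begin{theorem}\label{main}
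There is an absolute constant $c>0$ with the following property. For every even $m$ and every $1\le i\le c\,m^{7/5}$, we have $\omega^i\ne0$, and the module $V_E(m\delta_i)$ occurs in $\C[\X]$ with multiplicity one.
\end{theorem}

\begin{proof}
First let $m$ be large. Suppose that $p<N$ and $\omega^p\ne0$. Then
\[
0\ne\D\otimes\omega^p\in\V_m\otimes\F_{[m-1]}(p)\otimes\F_{\{m\}} .
\]
By Theorem \ref{pos}, $W_{m,[m-1]}$ does not annihilate this vector. So $\omega^{p+1}\ne0$ by Lemma \ref{step}. By induction, $\omega^i\ne0$ for all $i\le N$, and Proposition \ref{red} applies.

Finally, choose $c\le\eps^2$ so small that the range of $i$ is empty for the finitely many remaining $m$.
\end{proof}

The next two corollaries are deduced as in \cite[\S6]{K}.

\begin{corollary}\label{cor1}
Let $m$ be even and let $\lambda$ be a partition with at most $c\,m^{7/5}$ parts. Then $V_E(m\lambda)$ occurs in $\C[\X]$. In particular, for all sufficiently large even $m$, this holds for every $\lambda$ with at most $m$ parts.
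\end{corollary}

\begin{proof}
Write $\lambda=\sum n_i\delta_i$. Choose highest weight vectors $P_i\in\C[\X]$ of weight $m\delta_i$. Since $\C[\X]$ is a domain, $\prod P_i^{n_i}$ is a nonzero highest weight vector of weight $m\lambda$.
\end{proof}

\begin{corollary}
Let $m$ be even and let $\lambda$ be a partition of $d$ with at most $c\,m^{7/5}$ parts. Then the symmetric Kronecker coefficient $sk_{m\lambda,\,d\delta_m,\,d\delta_m}$ is positive.
\end{corollary}

\begin{proof}
By \cite[Corollary 6.4]{K}, this coefficient is an upper bound for the multiplicity of $V_E(m\lambda)$ in $\C[\X]$.
\end{proof}

\begin{remark}\label{last}
(a) Every partition occurring in $\C[\mathcal Y]$ has at most $n^2+1$ parts (cf.\ \cite[\S1]{K}). So if $m$ is even and $m\ge((n^2+1)/c)^{5/7}$, then $V_E(m\lambda)$ occurs in $\C[\X]$ whenever $V_E(\lambda)$ occurs in $\C[\mathcal Y]$. In \cite{K} this required $m\ge n^2+1$ and the Alon--Tarsi conjecture.

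(b) By \cite{AY1}, the coefficients of $\omega^i$ are, up to sign, the values at the unit tensor of $\SL_i^3$-invariants of degree $im$ on $\C^i\otimes\C^i\otimes\C^i$. Theorem \ref{main} therefore gives a nonconstant homogeneous invariant of degree $O(i^{12/7})$ that does not vanish at the unit tensor. It also shows that the Kronecker coefficient of three copies of $m\delta_i$ is positive for even $m$ and $i\le c\,m^{7/5}$. The range obtained unconditionally in \cite{AY1} is $i\le\sqrt m/2-1$.

(c) The best possible statement would be that $V_E(m\lambda)$ occurs in $\C[\X]$ for every even $m$ and every $\lambda$ with at most $m^2$ parts. By Proposition \ref{red}, this is equivalent to $\omega^{m^2}\ne0$. By \cite{AY1}, that is in turn equivalent to the analogue of the Alon--Tarsi conjecture for Latin cubes posed in \cite{BI}. We have not proved it. Our exponent $7/5$ comes from Section 4, where $L$ must be large compared with $N/m$ while $NL^{3/2}/m^2$ stays small.
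\end{remark}

\end{document}
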